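\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dgh}{d_{GH}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dis}{\operatorname{dis}}

\begin{document}

\title{On the Least Distortion of a Metric Space\\ in the Gromov-Hausdorff Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, for every separable metric space $Z$, bounded or not, the infimal bi-Lipschitz distortion of an embedding of $Z$ in the Gromov-Hausdorff space $\M$ of compact metric spaces. It equals $\max\{1,\kappa(Z),\lambda(Z)\}$, where $\kappa$ compares the Kuratowski measure of noncompactness of a ball with its radius and $\lambda$ compares the diameter of a large ball with its radius. This characterizes the spaces that embed almost isometrically in $\M$. It also shows that every separable metric space embeds with distortion $2+\epsilon$, and that $2$ is optimal. We obtain isometric embeddings when $\kappa\le1$ and $Z$ satisfies a strict form of a necessary condition at infinity. Strictness cannot be dropped: the positive cone of $c_0$ embeds almost isometrically, but not isometrically. The lower bounds come from matching spaces through auxiliary Lipschitz fields. The embeddings come from converting scalar fields into metrics by means of congruence quotients of $SL_3(\mathbb Z)$.
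\end{abstract}

\noindent{\em Keywords:} Gromov-Hausdorff space, metric fields, bi-Lipschitz embedding, measure of noncompactness.

\smallskip
\noindent{\em 2020 Mathematics Subject Classification:} 51F30, 53C23, 30L05.

\tableofcontents

\section{Introduction}

\subsection{Overview}

This paper concerns the geometry of the space $\M$ of isometry classes of nonempty compact metric spaces, equipped with the Gromov-Hausdorff distance $\dgh$. A collection of shapes compared by $\dgh$ is a metric space, and one would like to know which metric spaces arise in this way, exactly or up to a given multiplicative error.

Iliadis asked whether $\M$ contains an isometric copy of every compact metric space. Iliadis, Ivanov and Tuzhilin \cite{IIT} embedded all finite spaces, and Byakuno \cite{By1} embedded the bounded subsets of $\mathbb R^n$ with the maximum norm. Fukano \cite{Fu1} recently gave an affirmative answer, by encoding Lipschitz functions as metrics on a fixed Cantor space. He also posed the problem of characterizing all metric spaces that embed isometrically in $\M$ \cite[Problem 1.3]{Fu1}. Bounded spaces are the subject of his very recent preprint \cite{Fu3}. Its text was not available to us, and we claim no priority for statements about isometric embeddability of bounded spaces. Among unbounded spaces, Byakuno \cite{By2} embedded the cone of non-increasing, non-negative sequences. If noncompact spaces are admitted as points of the target, then every metric space embeds isometrically \cite{IT,Fu2}.

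The quantitative form of the problem asks for the least distortion with which a given space embeds. For sequence spaces this has a long history. Aharoni \cite{Ah} proved that every separable metric space is bi-Lipschitz equivalent to a subset of the positive cone $c_0^+$ of $c_0$. The best universal constant is $3$ for $c_0^+$, by Pelant \cite{Pe}, and $2$ for $c_0$, by Kalton and Lancien \cite{KL}. We solve the quantitative problem for $\M$, finding both the universal constant and the value for each individual space.

Anbouhi, Mio and Okutan \cite{AMO} treat a 1-Lipschitz map, or \emph{field}, as a geometric object and compare two fields through correspondences that nearly preserve both distances and values. We use their terminology, their moduli space of fields and their formula for its metric. To obstruct embeddings, we equip compact spaces with auxiliary fields and match points with nearly equal values. To construct embeddings, we absorb the values of scalar fields into the metric of a compact space, in such a way that no correspondence can hide a change in those values.

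\subsection{Main Results}

For $K\ge1$, a map $\phi\colon Z\to Z'$ is a \emph{$K$-embedding} if there is $a>0$ such that
\[
a\,d(p,q)\le d'(\phi(p),\phi(q))\le aK\,d(p,q)\qquad\text{for all }p,q\in Z.
\]
Let $c(Z)$ be the infimum of the $K\geq 1$ for which $Z$ has a $K$-embedding in $\M$. We say that $Z$ embeds \emph{almost isometrically} if $c(Z)=1$. As $\M$ is separable, only separable spaces can have $c(Z)<\infty$.

Write $B_r(z)$ for a closed ball. The Kuratowski measure of noncompactness $\alpha(A)$ is the infimum of the $s>0$ such that $A$ is a finite union of sets of diameter at most $s$. Set
\[
\kappa(Z):=\sup_{z\in Z,\ r>0}\frac{\alpha(B_r(z))}{r}
\qquad\text{and}\qquad
\lambda(Z):=\limsup_{r\to\infty}\frac{\diam B_r(o)}{r}.
\]
Both numbers lie in $[0,2]$, and $\lambda(Z)$ does not depend on the base point $o\in Z$. We write $|z|:=d(o,z)$.

\medskip
\noindent{\bf Bi-Lipschitz Embeddings.} Our main result says that these two invariants determine $c(Z)$.

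\begin{restated}{thm:main}
For every separable metric space $Z$, we have $c(Z)=\max\{1,\kappa(Z),\lambda(Z)\}$. The infimum is attained if $\lambda(Z)<\max\{1,\kappa(Z)\}$.
\end{restated}

Thus every separable metric space, including the Urysohn space, has a $(2+\epsilon)$-embedding in $\M$, while already the real line has $c=2$. Another consequence is that the moduli space $\F_B$ of compact $B$-valued fields satisfies $c(\F_B)=c(B)$.

The main difficulty lies with unbounded spaces. For bounded $Z$, one may build the image spaces on a rigid frame whose size is a constant much larger than $\diam Z$. For unbounded $Z$ no such constant exists, and sharp bounds require us to control correspondences whose distortion is almost as large as the diameters of the spaces. We obtain this control from the expansion and the algebraic rigidity of congruence subgroups of $SL_3(\mathbb Z)$.

\medskip
\noindent{\bf Isometric Embeddings.} For $\tau\ge0$, call $Z$ \emph{$\tau$-narrow} if there are a base point $o$ and a constant $C\geq 0$ such that
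\[
d(p,q)\le |p|-\tau|q|+C\qquad\text{whenever }|p|\ge|q|.
\]

\begin{restated}{thm:isom}
Let $Z$ be a separable metric space.
\begin{enumerate}[\rm (i)]
\item If $Z$ embeds isometrically in $\M$, then $\kappa(Z)\le1$ and $Z$ is $0$-narrow.
\item If $\kappa(Z)\le1$ and $Z$ is $\tau$-narrow for some $\tau>0$, then $Z$ embeds isometrically in $\M$.
\item The space $c_0^+$ is $0$-narrow and satisfies $\kappa\le1$ and $c=1$, but does not embed isometrically in $\M$.
\end{enumerate}
\end{restated}

The almost isometric version of Fukano's problem is therefore settled completely. The isometric version is settled except for spaces with $\kappa\le1$ that are $0$-narrow but not $\tau$-narrow for any $\tau>0$. We do not have a criterion in that borderline case.

\subsection{Organization}

Section \ref{sec:balls} bounds $\kappa$ and $\lambda$ for moduli spaces of fields. Section \ref{sec:families} constructs families of scalar fields that detect the distances of a given space, and Section \ref{sec:realize} converts such families into compact metric spaces. Section \ref{sec:formula} proves the two theorems above, and Section \ref{sec:summary} lists remaining questions. The facts we need about $SL_3(\mathbb Z)$ are in the Appendix.

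\section{Balls in the Moduli Space of Fields}\label{sec:balls}

All spaces are nonempty. Let $B$ be a complete separable metric space. A compact \emph{$B$-field} $\mathcal X$ is a compact metric space $X$ with a 1-Lipschitz map $\pi_X\colon X\to B$. A \emph{correspondence} is a relation $R\subseteq X\times Y$ that projects onto both factors, and
\[
\dis R:=\sup_{(x,y),(x',y')\in R}|d_X(x,x')-d_Y(y,y')|.
\]
By \cite[Section 2]{AMO}, the isometry classes of compact $B$-fields form a complete separable metric space $\F_B$ whose metric is
\begin{equation}\label{eq:field}
\dgh(\mathcal X,\mathcal Y)=\inf_R\max\Big\{\tfrac12\dis R,\ \sup_{(x,y)\in R}d_B(\pi_X(x),\pi_Y(y))\Big\},
\end{equation}
where $R$ ranges over correspondences. If $B$ is a point, then $\F_B=\M$ and \eqref{eq:field} is the usual formula \cite[Theorem 7.3.25]{BBI}.

On $\M$ it is convenient to use $D:=2\dgh=\inf_R\dis R$. Doubling all distances in each space is an isometry from $(\M,D)$ onto $(\M,\dgh)$, so the two metrics are interchangeable in embedding questions. Directly from the definition,
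\begin{equation}\label{eq:diam}
|\diam X-\diam Y|\le D(X,Y)\le\max\{\diam X,\diam Y\}.
\end{equation}

\begin{theorem}\label{thm:balls}
We have $\kappa(\F_B)\le\max\{1,\kappa(B)\}$ and $\lambda(\F_B)\le\max\{1,\lambda(B)\}$.
\end{theorem}

\begin{proof}
Let $K=\max\{1,\kappa(B)\}$, and fix $\mathcal X\in\F_B$, $s>r>0$ and $\epsilon>0$. Choose a finite subfield $\mathcal A$ of $\mathcal X$, with domain $A=\{a_1,\dots,a_k\}$, such that $\dgh(\mathcal A,\mathcal X)<s-r$. Cover the union of the balls $B_s(\pi_X(a_i))\subseteq B$ by finitely many sets $E_1,\dots,E_m$ of diameter at most $Ks+\epsilon$.

Let $\mathcal Y\in B_r(\mathcal X)$. Since $\dgh(\mathcal A,\mathcal Y)<s$, formula \eqref{eq:field} provides nonempty sets $Y_1,\dots,Y_k$ covering $Y$ with $\diam Y_i\le2s$ and $\pi_Y(Y_i)\subseteq B_s(\pi_X(a_i))$. It also gives $\diam Y\le\diam A+2s$. Hence
\[
y\mapsto\big(d_Y(y,Y_1),\dots,d_Y(y,Y_k)\big)
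\]
is a field with values in the cube $[0,\diam A+2s]^k$ with the maximum metric, and this cube does not depend on $\mathcal Y$. Define the \emph{type} of $y\in Y$ to consist of the least $i$ with $y\in Y_i$, the least $l$ with $\pi_Y(y)\in E_l$, and the integers $\lfloor d_Y(y,Y_j)/\epsilon\rfloor$ for $1\le j\le k$. There are finitely many possible types. Sorting the fields $\mathcal Y$ by the set of types that occur in them thus divides $B_r(\mathcal X)$ into finitely many classes.

Let $\mathcal Y,\mathcal Y'$ be in the same class. The pairs of points of equal type form a correspondence $R$. Let $(y,y'),(w,w')\in R$. There is an index $j$ with $w\in Y_j$ and $w'\in Y'_j$. Put $n=\lfloor d_Y(y,Y_j)/\epsilon\rfloor=\lfloor d_{Y'}(y',Y'_j)/\epsilon\rfloor$. As $Y_j$ and $Y_j'$ have diameter at most $2s$, both $d_Y(y,w)$ and $d_{Y'}(y',w')$ lie in $[n\epsilon,(n+1)\epsilon+2s]$. So $\dis R\le2s+\epsilon$. Moreover, $\pi_Y(y)$ and $\pi_{Y'}(y')$ lie in a common $E_l$. Therefore $\dgh(\mathcal Y,\mathcal Y')\le Ks+\epsilon$. Letting $s\to r$ and $\epsilon\to0$ gives the first inequality.

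For the second, take as base point the one-point field with value $o\in B$. A field within distance $r$ of it has a domain of diameter at most $2r$ and takes values in $B_r(o)$. The full correspondence shows that two such fields are at distance at most $\max\{r,\diam B_r(o)\}$.
\end{proof}

\begin{corollary}\label{cor:lower}
Every metric space satisfies $c(Z)\ge\max\{1,\kappa(Z),\lambda(Z)\}$.
\end{corollary}

\begin{proof}
Let $\phi\colon Z\to\M$ be a $K$-embedding with scale factor $a$. It maps $B_r(z)$ into $B_{aKr}(\phi(z))$, and the preimage of a set of diameter $s$ has diameter at most $s/a$. Hence $\kappa(Z)\le K\kappa(\M)\le K$ and $\lambda(Z)\le K\lambda(\M)\le K$.
\end{proof}

\section{Coherent Families of Scalar Fields}\label{sec:families}

The purpose of this section is to describe the metric of $Z$ by real-valued Lipschitz functions that can be sorted into finitely many groups of small oscillation. The functions are $K$-Lipschitz, so they are scalar fields for the metric $Kd$.

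\begin{definition}\label{def:coherent}
A nonempty set $\G$ of $K$-Lipschitz functions $Z\to\mathbb R$ is \emph{$K$-coherent} if the following hold.
\begin{enumerate}[(i)]
\item There are an integer $\Lambda\ge2$ and a $K$-Lipschitz function $h\colon Z\to(0,\infty)$ with $h/\Lambda\le g\le h$ for all $g\in\G$.
\item There are finite partitions $\PP_0=\{\G\},\PP_1,\PP_2,\dots$ of $\G$, each refining the previous one, and $K$-Lipschitz functions $r_0\ge r_1\ge\cdots$ tending to $0$ pointwise, such that $|g-g'|\le r_j$ on $Z$ whenever $g,g'$ lie in the same block of $\PP_j$.
\end{enumerate}
\end{definition}

The functions $r_j$ below are built from distances to growing finite sets, a device familiar from embeddings in $c_0$ \cite{Ah,KL}.

\begin{proposition}\label{prop:family}
Let $Z$ be separable and $K\ge\max\{1,\kappa(Z)\}$. Suppose that, for some $\tau>0$ and $C\ge0$,
\begin{equation}\label{eq:narrow}
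d(p,q)\le K|p|-\tau|q|+C\qquad\text{whenever }|p|\ge|q|.
\end{equation}
Then there is a $K$-coherent family $\G$ with $\sup_{g\in\G}|g(p)-g(q)|\ge d(p,q)$ for all $p,q\in Z$.
\end{proposition}

\begin{proof}
Let $h(z)=K|z|+2C+2$ and choose an integer $\Lambda\ge\max\{2,K/\tau\}$. For $q\in Z$, put
\[
f_q:=h(q)/\Lambda+d(q,\cdot)\qquad\text{and}\qquad g_q:=\min\{h,\max\{h/\Lambda,f_q\}\}.
\]
The family $\G=\{g_q\colon q\in Z\}$ consists of $K$-Lipschitz functions and satisfies (i). If $|p|\ge|q|$, then \eqref{eq:narrow} gives $f_q(p)\le\tau|q|+C+1+d(p,q)\le h(p)$. So $g_q(p)\ge f_q(p)$, whereas $g_q(q)=h(q)/\Lambda$. This shows that $g_q(p)-g_q(q)\ge d(p,q)$.

To verify (ii), we claim that for every $z_0\in Z$ and $\epsilon>0$ there is a finite partition of $\G$ such that any $g,g'$ in the same block satisfy
\begin{equation}\label{eq:osc}
|g(z)-g'(z)|\le Kd(z,z_0)+\epsilon\qquad\text{for all }z\in Z.
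\end{equation}
Let $T=\Lambda h(z_0)$. If $d(z,z_0)\ge T$, then all $g,g'\in\G$ satisfy
\[
|g(z)-g'(z)|\le(1-1/\Lambda)\big(Kd(z,z_0)+h(z_0)\big)\le Kd(z,z_0).
\]
For the remaining points, let $\eta=\epsilon/(K+2)$. For each $r\in\{\eta,2\eta,\dots,\lceil T/\eta\rceil\eta\}$, write $B_r(z_0)$ as a finite union of nonempty sets of diameter at most $Kr+\eta$. This is possible because $\kappa(Z)\le K$. Let $\mathcal E$ be the finite collection of all these sets.

Let $H$ be an upper bound for $h$ on $B_T(z_0)$. For each $g\in\G$, select $q$ with $g=g_q$ and put $\tilde g=\min\{f_q,H\}$. Then $\tilde g$ is 1-Lipschitz, takes values in $[0,H]$, and $g=\min\{h,\max\{h/\Lambda,\tilde g\}\}$ on $B_T(z_0)$. Partition $\G$ according to the integers $\lfloor\inf_E\tilde g/\eta\rfloor$, $E\in\mathcal E$. There are finitely many blocks. Each $z\in B_T(z_0)$ belongs to some $E\in\mathcal E$ with $\diam E\le K(d(z,z_0)+\eta)+\eta$. So, for $g,g'$ in the same block,
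\[
|g(z)-g'(z)|\le|\tilde g(z)-\tilde g'(z)|\le\diam E+\eta\le Kd(z,z_0)+\epsilon.
\]
This proves the claim.

Let $(z_i)$ be a dense sequence in $Z$. Let $\PP_j$ be the common refinement of $\PP_{j-1}$ and the partitions given by the claim for the centers $z_1,\dots,z_j$ and $\epsilon=1/j$. By \eqref{eq:osc}, condition (ii) holds with $r_0=h$ and $r_j=\min\{h,\ Kd(\cdot,\{z_1,\dots,z_j\})+1/j\}$.
\end{proof}

\section{From Scalar Fields to Compact Spaces}\label{sec:realize}

\begin{theorem}[Realization Theorem]\label{thm:realize}
If $\G$ is a $K$-coherent family on $Z$, then there are compact metric spaces $X_z$, $z\in Z$, such that
\[
\sup_{g\in\G}|g(p)-g(q)|\le D(X_p,X_q)\le Kd(p,q)\qquad\text{for all }p,q\in Z.
\]
\end{theorem}

The proof occupies this section. Informally, we fix a finite expander and attach to each $g\in\G$ its own tower of coverings of it. In $X_z$, the edges of the coverings that belong to $g$ have length about $g(z)$. A correspondence of distortion less than $g(p)-g(q)$ would have to carry such a covering in $X_q$ into a part of $X_p$ assembled from the coverings of other functions. The coverings are chosen so that any such map is trivial on fundamental groups. Expansion then makes its image too small for the correspondence to be surjective.

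\subsection{The Construction}

Fix $h,\Lambda,\PP_j,r_j$ as in Definition \ref{def:coherent}. Let $[g]_j$ be the block of $\PP_j$ containing $g$, and set $[g]_\infty=\{g\}$ and $r_\infty=0$. Since $r_j\to0$, we have $\bigcap_{j<\infty}[g]_j=[g]_\infty$. For $0\le j\le\infty$, define $K$-Lipschitz functions
\[
u_{g,j}:=\sup_{g'\in[g]_j}g'\qquad\text{and}\qquad\rho_{g,j}:=\min\{r_j,u_{g,j}\}.
\]
If $g'\in[g]_j$ and $j'\ge j$, then
\begin{equation}\label{eq:envelope}
u_{g',j'}\le u_{g,j}\le u_{g',j'}+\rho_{g,j}
\qquad\text{and}\qquad
\rho_{g',j'}\le\rho_{g,j}\le u_{g,j}\le h.
\end{equation}

Let $\Gamma=SL_3(\mathbb Z)$, let $\Gamma(N)$ be the kernel of reduction modulo $N$, and let $Q(N)=\Gamma/\Gamma(N)$. The group $\Gamma$ acts on $Q(N)$ by right multiplication. We use the finite symmetric generating set $S$ fixed in the Appendix. Write $|\gamma|_S$ for word length and $\beta(n)$ for the number of elements of $\Gamma$ of length at most $n$. Put
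\[
L:=(4\Lambda+1)\Lambda\qquad\text{and}\qquad\epsilon_0:=\frac1{2\beta(L)},
\]
and let $M$ be the constant of Proposition \ref{prop:concentration} for $\Lambda$ and $\epsilon_0$. Choose $N_0$ so large that reduction modulo $N_0$ is injective on the elements of length at most $2\Lambda$ and that $Q_0:=Q(N_0)$ satisfies
\begin{equation}\label{eq:large}
|Q_0|>2\beta(M+L).
\end{equation}
We give $Q_0$ the word metric. Its balls of radius $n$ have at most $\beta(n)$ points.

A \emph{node} is a pair $(j,U)$ with $1\le j<\infty$ and $U\in\PP_j$. Assign to the nodes pairwise distinct primes $\ell(j,U)$ that do not divide $N_0$. For finite $j\geq 0$, set
\[
N_{g,j}:=N_0\prod_{i=1}^j\ell(i,[g]_i).
\]
This number depends only on $j$ and $[g]_j$.

Let $\Omega=\G\times\Gamma$. For $a=(g_a,\gamma_a)\in\Omega$ and $w\in\Gamma$, put $aw=(g_a,\gamma_aw)$, and let $\bar a\in Q_0$ be the image of $\gamma_a$. Define
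\[
a\sim_jb\quad\iff\quad[g_a]_j=[g_b]_j\ \text{ and }\ \gamma_a\equiv\gamma_b\pmod{N_{g_a,j}},
\]
and let $a\sim_\infty b$ mean that $a\sim_jb$ for all finite $j$. These equivalence relations are $\Gamma$-invariant and become finer as $j$ grows. For finite $j$ there are finitely many classes.

Let $n(a,b)$ be the distance from $\bar a$ to $\bar b$ in $Q_0$. If $n(a,b)<\Lambda$, there is a unique $w(a,b)\in\Gamma$ of length less than $\Lambda$ with $\bar a\,w(a,b)=\bar b$. By the choice of $N_0$,
\begin{equation}\label{eq:w}
w(a,b)\,w(b,c)=w(a,c)\qquad\text{whenever all three terms are defined.}
\end{equation}
Still assuming $n(a,b)<\Lambda$, let $j(a,b)$ be the largest $j\in\{0,1,\dots,\infty\}$ with $a\,w(a,b)\sim_jb$. Abbreviate $u_{ab}=u_{g_a,j(a,b)}$ and $\rho_{ab}=\rho_{g_a,j(a,b)}$. These are symmetric in $a$ and $b$. For $z\in Z$, define
\[
e_z(a,b):=\begin{cases}
\rho_{ab}(z)&\text{if }n(a,b)=0,\\
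\max\{u_{ab}(z),\ h(z)\,n(a,b)/\Lambda\}&\text{if }0<n(a,b)<\Lambda,\\
h(z)&\text{if }n(a,b)\ge\Lambda.
\end{cases}
\]

\begin{lemma}\label{lem:e}
Each $e_z$ is a pseudo-metric on $\Omega$, bounded by $h(z)$.
\end{lemma}

\begin{proof}
We suppress $z$. The function $e$ is symmetric, vanishes on the diagonal, and satisfies $h\min\{1,n/\Lambda\}\le e\le h$. So $e(a,c)\le e(a,b)+e(b,c)$ holds if $n(a,b)+n(b,c)\ge\Lambda$.

Assume that $n(a,b)+n(b,c)<\Lambda$ and, by symmetry, that $j:=j(a,b)\le j(b,c)$. By \eqref{eq:w} and invariance, $a\,w(a,c)\sim_jb\,w(b,c)\sim_jc$. Hence $j(a,c)\ge j$, and \eqref{eq:envelope} gives
\[
u_{ac}\le u_{ab}\le u_{bc}+\rho_{ab}\qquad\text{and}\qquad\rho_{ac}\le\rho_{ab}\le u_{ab}.
\]
The term $h\,n(a,c)/\Lambda$ is at most $e(a,b)+e(b,c)$, so only the term $u_{ac}$ or $\rho_{ac}$ has to be bounded. If $n(a,b)>0$, both are at most $u_{ab}\le e(a,b)$. If $n(a,b)=0<n(b,c)$, then $u_{ac}\le\rho_{ab}+u_{bc}\le e(a,b)+e(b,c)$. If $n(a,b)=n(b,c)=0$, then $e(a,c)=\rho_{ac}\le\rho_{ab}=e(a,b)$.
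\end{proof}

Next, we attach a cone to each fiber of $\Omega\to Q_0$. Let $V=\Omega\times\{0,1,\dots,2\Lambda\}$. For $x=(a,i)$ and $y=(b,k)$ in $V$, write $\bar x=\bar a$, $n(x,y)=n(a,b)$ and $w(x,y)=w(a,b)$. Put
\[
\mu(x):=\min\{1,\,2-i/\Lambda\}\qquad\text{and}\qquad
\delta(x,y):=\begin{cases}
\min\{1,\,|i-k|/\Lambda\}&\text{if }\bar x=\bar y,\\
\min\{1,\,(i+k+n(x,y))/\Lambda\}&\text{if }\bar x\ne\bar y.
\end{cases}
\]
The function $\delta$ is a pseudo-metric, since it is pulled back from the rescaled and truncated path metric of the Cayley graph of $Q_0$ with a path hanging from each vertex. Also, $|\mu(x)-\mu(y)|\le\delta(x,y)$. Define
\[
m_z(x,y):=\min\{e_z(a,b),\ h(z)\mu(x),\ h(z)\mu(y)\},
\qquad
d_z(x,y):=\max\{h(z)\delta(x,y),\ m_z(x,y)\}.
\]

\begin{lemma}\label{lem:d}
Each $d_z$ is a totally bounded pseudo-metric on $V$. Moreover:
\begin{enumerate}[\rm (i)]
\item $z\mapsto d_z(x,y)$ is $K$-Lipschitz for all $x,y\in V$;
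\item if $\bar x=\bar y$, then $x$ and $y$ are joined by a chain of between $1$ and $4\Lambda+1$ steps, each of $d_z$-length at most $h(z)/\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the triangle inequality, we suppress $z$. It suffices to show that $m(x,x'')\le d(x,x')+d(x',x'')$. If the minima defining $m(x,x')$ and $m(x',x'')$ are both attained by $e$, this follows from Lemma \ref{lem:e}. Otherwise we may assume that $m(x,x')=h\min\{\mu(x),\mu(x')\}$, and then
\[
m(x,x'')\le h\min\{\mu(x),\mu(x'')\}\le m(x,x')+h\,\delta(x',x'').
\]
If $a\sim_jb$, then $d_z((a,i),(b,i))\le\rho_{ab}(z)\le r_j(z)$. As $\sim_j$ has finitely many classes and $r_j(z)\to0$, the pseudo-metric is totally bounded.

Statement (i) holds because $d_z(x,y)$ is obtained from $K$-Lipschitz functions of $z$ by taking maxima, minima and multiples with coefficients in $[0,1]$. For (ii), go from $(a,i)$ to $(a,2\Lambda)$ one level at a time, pass to $(b,2\Lambda)$, which is at distance $0$, and descend to $(b,k)$.
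\end{proof}

\subsection{The Lower Bound}

\begin{proposition}\label{prop:lower}
Let $p,q\in Z$ and $g\in\G$. Every correspondence $R$ between $(V,d_p)$ and $(V,d_q)$ satisfies $\dis R\ge g(p)-g(q)$.
\end{proposition}

We prepare for the proof with a lemma. Call $x,x'\in V$ \emph{adjacent} if $d_p(x,x')<g(p)$. Every point is adjacent to itself. Since $g(p)\le h(p)$, adjacent points satisfy $\delta(x,x')<1$. In particular, $n(x,x')<\Lambda$ and $w(x,x')$ is defined.

\begin{lemma}\label{lem:cocycle}
There are a group $\Pi$, a homomorphism $\chi\colon\Pi\to\Gamma$, and elements $\omega(x,x')\in\Pi$, defined for adjacent $x,x'$, such that:
\begin{enumerate}[\rm (i)]
\item $\omega(x,x')\,\omega(x',x'')=\omega(x,x'')$ whenever $x,x',x''$ are pairwise adjacent;
\item $\chi(\omega(x,x'))=w(x,x')$;
\item for every finite $J$, every homomorphism $\Gamma(N_{g,J})\to\Pi$ is trivial.
\end{enumerate}
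\end{lemma}

\begin{proof}
Let $\mathcal W$ be the set of nodes $W=(j,U)$ with $g\notin U$. For such a node, let $N_W=N_{g',j}$, where $g'\in U$, and choose a representative $\gamma_{W,v}\in\Gamma$ of each $v\in Q(N_W)$. Let $\Pi$ be the free product of the following groups: a copy $\iota_W(\Gamma(N_W))$ of $\Gamma(N_W)$ for each $W\in\mathcal W$, and an infinite cyclic group with generator $t_{W,v}$ for each $W\in\mathcal W$ and $v\in Q(N_W)$. Define $\chi$ by
\[
\chi(\iota_W(\gamma))=\gamma\qquad\text{and}\qquad\chi(t_{W,v})=\gamma_{W,v}^{-1}.
\]
For $W\in\mathcal W$, the prime $\ell(W)$ divides $N_W$. It does not divide $N_{g,J}$, because every prime factor of $N_{g,J}$ either divides $N_0$ or belongs to a node whose block contains $g$. So (iii) follows from Proposition \ref{prop:rigid}.

If $x=(a,i)$ and $g_a\ne g$, let $W(x)=(j,[g_a]_j)\in\mathcal W$, where $j$ is least with $g\notin[g_a]_j$. Let $v(x)$ be the image of $\gamma_a$ in $Q(N_{W(x)})$.

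Call an adjacent pair $x=(a,i)$, $x'=(b,k)$ \emph{vertical} if $\bar x=\bar x'$ and \emph{horizontal} otherwise. For a horizontal pair, $\delta(x,x')<1$ forces $i,k<\Lambda$, so $\mu(x)=\mu(x')=1$. Thus
\[
u_{ab}(p)\le e_p(a,b)\le d_p(x,x')<g(p).
\]
By the definition of $u_{ab}$, the function $g$ is not in the common block $[g_a]_{j(a,b)}=[g_b]_{j(a,b)}$. Hence $W(x)$ and $W(x')$ are defined, and they are the same node, of level at most $j(a,b)$. Since $a\,w(a,b)\sim_{j(a,b)}b$, we obtain
\begin{equation}\label{eq:sheet}
W(x)=W(x')\qquad\text{and}\qquad v(x)\,w(x,x')=v(x').
\end{equation}
Writing $W=W(x)$, we may therefore define
\begin{equation}\label{eq:omega}
\omega(x,x'):=t_{W,v(x)}\ \iota_W\big(\gamma_{W,v(x)}\,w(x,x')\,\gamma_{W,v(x')}^{-1}\big)\ t_{W,v(x')}^{-1}.
\end{equation}
For a vertical pair, $w(x,x')=1$, and we set $\omega(x,x')=1$. Property (ii) is immediate.

Consider three pairwise adjacent points. If all pairs are vertical, (i) is trivial. Otherwise, at least two pairs are horizontal, so the three points have the same node $W$. By \eqref{eq:w}, the validity of \eqref{eq:sheet} for two of the pairs implies it for the third. If the third pair is vertical, its two points thus have the same $v$, and the right-hand side of \eqref{eq:omega} equals $1$. So \eqref{eq:omega} holds for all three pairs in every case, and (i) follows from \eqref{eq:w} by cancellation.
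\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Suppose that $\dis R<g(p)-g(q)$. Since $u_{g,J}(q)\le g(q)+r_J(q)$, there is a finite $J$ for which $s:=u_{g,J}(q)$ satisfies $s+\dis R<g(p)$. Note that $s\ge g(q)\ge h(q)/\Lambda$. By the choice of $s$,
\begin{equation}\label{eq:near}
(x,y),(x',y')\in R\ \text{ and }\ d_q(y,y')\le s\quad\Longrightarrow\quad x\text{ and }x'\text{ are adjacent.}
\end{equation}

\smallskip
\noindent{\bf Step 1: lifting to $\Gamma$.} Let $N=N_{g,J}$ and $Q=Q(N)$. For each $v\in Q$, choose a representative $\gamma_v\in\Gamma$, let $y_v=((g,\gamma_v),0)\in V$, and choose $x_v$ with $(x_v,y_v)\in R$. For $\sigma\in S$ we have $n(y_v,y_{v\sigma})=1$, $w(y_v,y_{v\sigma})=\sigma$ and $(g,\gamma_v\sigma)\sim_J(g,\gamma_{v\sigma})$. Therefore
\[
d_q(y_v,y_{v\sigma})\le\max\{u_{g,J}(q),\,h(q)/\Lambda\}=s,
\]
and $x_v$ is adjacent to $x_{v\sigma}$.

Given $v\in Q$ and a word $\sigma_1\cdots\sigma_k$ in $S$, let $v_i=v\sigma_1\cdots\sigma_i$ and form the product
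\[
\omega(x_{v_0},x_{v_1})\,\omega(x_{v_1},x_{v_2})\cdots\omega(x_{v_{k-1}},x_{v_k})\in\Pi.
\]
By Lemma \ref{lem:cocycle}(i), the product is unchanged if we insert or delete a subword of length $2$ or $3$ that represents the identity of $\Gamma$. By the choice of $S$, it depends only on $v$ and on the element $\gamma\in\Gamma$ represented by the word. Denote it by $H(v,\gamma)$. We have $H(v,\gamma\gamma')=H(v,\gamma)H(v\gamma,\gamma')$. Hence $H(1,\cdot)$ restricts to a homomorphism on $\Gamma(N)$, which is trivial by Lemma \ref{lem:cocycle}(iii). It follows that $H(1,\gamma)$ depends only on the image of $\gamma$ in $Q$.

Define $\psi\colon Q\to\Gamma$ by $\psi(v)=\chi(H(1,\gamma_v))$. Then $\psi(1)=1$ and, by Lemma \ref{lem:cocycle}(ii),
\[
\psi(v\sigma)=\psi(v)\,w(x_v,x_{v\sigma})\qquad(v\in Q,\ \sigma\in S).
\]
In particular, $|\psi(v)^{-1}\psi(v\sigma)|_S\le\Lambda$. As $\bar x_{v\sigma}=\bar x_v\,w(x_v,x_{v\sigma})$, induction on word length also gives $\bar x_v=\bar x_1\psi(v)$ for all $v\in Q$.

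\smallskip
\noindent{\bf Step 2: concentration.} By Proposition \ref{prop:concentration}, there are $v_*\in Q$ and a set $G\subseteq Q$ with $|G|\ge(1-\epsilon_0)|Q|$ such that $|\psi(v_*)^{-1}\psi(v)|_S\le M$ for $v\in G$. For these $v$, the point $\bar x_v$ is within distance $M$ of $\bar x_{v_*}$ in $Q_0$. The map $v\mapsto\bar y_v$ is the natural surjective homomorphism $Q\to Q_0$, whose fibers have equal size. So the image $G_0$ of $G$ satisfies $|G_0|\ge(1-\epsilon_0)|Q_0|$.

\smallskip
\noindent{\bf Step 3: counting.} For $\xi\in Q_0$, let
\[
A(\xi):=\{\bar x\colon(x,y)\in R\text{ for some }y\text{ with }\bar y=\xi\}\subseteq Q_0.
\]
These sets are nonempty and cover $Q_0$, because $R$ is a correspondence. Suppose that $(x,y),(x',y')\in R$ and $\bar y=\bar y'$. Join $y$ to $y'$ by the chain of Lemma \ref{lem:d}(ii), and choose a partner under $R$ for each intermediate point. By \eqref{eq:near}, this joins $x$ to $x'$ by at most $4\Lambda+1$ adjacencies. Each of them moves the image in $Q_0$ by less than $\Lambda$, so $\diam A(\xi)\le L$.

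Consequently, every $A(\xi)$ has at most $\beta(L)$ points. For $\xi\in G_0$, the set $A(\xi)$ contains $\bar x_v$ for some $v\in G$, so it lies in the ball of radius $M+L$ about $\bar x_{v_*}$. Therefore
\[
|Q_0|\le\beta(M+L)+\epsilon_0|Q_0|\,\beta(L)=\beta(M+L)+|Q_0|/2,
\]
which contradicts \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
Let $X_z$ be the completion of the metric quotient of $(V,d_z)$. It is compact by Lemma \ref{lem:d}. Passing to metric quotients and completions does not change the infimum of the distortions of correspondences. The identity of $V$ and Lemma \ref{lem:d}(i) give the upper bound. Proposition \ref{prop:lower}, applied to $(p,q)$ and to $(q,p)$, gives the lower bound.
\end{proof}

\section{The Distortion Formula and Its Consequences}\label{sec:formula}

\subsection{Bi-Lipschitz Embeddings}

\begin{theorem}\label{thm:main}
For every separable metric space $Z$, we have $c(Z)=\max\{1,\kappa(Z),\lambda(Z)\}$. The infimum is attained if $\lambda(Z)<\max\{1,\kappa(Z)\}$.
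\end{theorem}

\begin{proof}
By Corollary \ref{cor:lower}, it suffices to construct a $K$-embedding whenever $K\ge\max\{1,\kappa(Z)\}$ and $K>\lambda(Z)$. Choose $\tau>0$ with $K-\tau>\lambda(Z)$. There is $C\ge0$ such that $\diam B_r(o)\le(K-\tau)r+C$ for all $r\ge0$. If $|p|\ge|q|$, then
\[
d(p,q)\le(K-\tau)|p|+C\le K|p|-\tau|q|+C.
\]
Proposition \ref{prop:family} and Theorem \ref{thm:realize} now provide compact spaces with $d(p,q)\le D(X_p,X_q)\le Kd(p,q)$.
\end{proof}

\begin{corollary}
For every $\epsilon>0$, every separable metric space has a $(2+\epsilon)$-embedding in $\M$. Every bounded separable metric space has a $2$-embedding. The number $2$ is optimal in both statements.
\end{corollary}

\begin{proof}
We always have $\kappa,\lambda\le2$, and $\lambda=0$ for bounded spaces. For optimality, note that $\lambda(\mathbb R)=2$. Also, $\kappa=2$ for the space consisting of a sequence of points at mutual distance $2$ and one further point at distance $1$ from all of them.
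\end{proof}

The next corollary gives the exact cost of replacing functional data by plain metric spaces.

\begin{corollary}
For every complete separable metric space $B$, we have $c(\F_B)=c(B)$. In particular, $\F_B$ embeds almost isometrically in $\M$ if $B$ is compact, and $c(\F_{\mathbb R^n})=2$ for $n\ge1$.
\end{corollary}

\begin{proof}
By \eqref{eq:field}, the one-point fields form an isometric copy of $B$, so $c(\F_B)\ge c(B)$. Theorems \ref{thm:balls} and \ref{thm:main} give the reverse inequality.
\end{proof}

\subsection{Isometric Embeddings}

\begin{theorem}\label{thm:isom}
Let $Z$ be a separable metric space.
\begin{enumerate}[\rm (i)]
\item If $Z$ embeds isometrically in $\M$, then $\kappa(Z)\le1$ and $Z$ is $0$-narrow.
\item If $\kappa(Z)\le1$ and $Z$ is $\tau$-narrow for some $\tau>0$, then $Z$ embeds isometrically in $\M$.
\item The space $c_0^+$ is $0$-narrow and satisfies $\kappa\le1$ and $c=1$, but does not embed isometrically in $\M$.
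\end{enumerate}
\end{theorem}

\begin{proof}
(i) Corollary \ref{cor:lower} gives $\kappa(Z)\le1$. If $z\mapsto X_z$ is isometric for $D$, then \eqref{eq:diam} gives $\diam X_z\le|z|+\diam X_o$, and hence $d(p,q)\le\max\{|p|,|q|\}+\diam X_o$.

\smallskip
(ii) Apply Proposition \ref{prop:family} and Theorem \ref{thm:realize} with $K=1$.

\smallskip
(iii) Non-negative sequences satisfy $\|p-q\|\le\max\{\|p\|,\|q\|\}$, so $c_0^+$ is $0$-narrow and $\lambda\le1$. Given $z\in c_0^+$ and $\epsilon>0$, choose $n$ with $z_i\le\epsilon$ for $i>n$. On $B_r(z)$, the coordinates beyond the $n$-th lie in $[0,r+\epsilon]$, and the first $n$ range over a compact set. So $\kappa\le1$, and $c=1$ by Theorem \ref{thm:main}.

Suppose that $z\mapsto X_z$ is an isometric embedding of $c_0^+$ in $(\M,D)$. Let $\mathbf e_1,\mathbf e_2,\dots$ be the unit vectors, $Y_i^t:=X_{t\mathbf e_i}$ and $a:=\diam X_0+1$. By \eqref{eq:diam}, $\diam Y_i^t\le t+a-1$. We make two observations.
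\begin{enumerate}[(a)]
\item For each $j$ there is $k_j$ such that, for all $T\ge3$, the space $Y_j^T$ is a union of $k_j$ nonempty sets of diameter at most $T-1$. Indeed, cover $Y_j^3$ by $k_j$ nonempty sets of diameter at most $1$. As $D(Y_j^T,Y_j^3)=T-3$, we can transport this cover by a correspondence of distortion at most $T-2$.
\item If $i\ne j$ and $T\ge t+a$, there is no correspondence $R\subseteq Y_j^T\times Y_i^t$ such that $d(y,y')\le a$ implies $d(x,x')\le T-1$ for all $(x,y),(x',y')\in R$. Indeed, the diameter bounds would then give $\dis R\le T-1$, whereas $D(Y_j^T,Y_i^t)=T$.
\end{enumerate}
By a \emph{component} of a space we mean a class of the equivalence relation generated by $d(y,y')\le a$. For $i\ne1$, the space $Y_i^t$ has fewer than $k_1$ components. Otherwise, we could sort its components into $k_1$ nonempty groups and match these with the sets covering $Y_1^T$ in (a), which contradicts (b) for large $T$.

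So for each $i\ne1$ there are integers $0\le b_i\le m_i<k_1$ and a sequence of values $t\to\infty$ with the following property. Along the sequence, $Y_i^t$ has exactly $m_i$ components, and they can be numbered so that the diameters of the first $b_i$ tend to infinity while the others stay bounded. Choose distinct $i,j\ne1$ with $(b_i,m_i)=(b_j,m_j)=(b,m)$, and put $l=6k_j$. Take $t$ in the sequence for $i$ such that the first $b$ components of $Y_i^t$ have diameter greater than $2al$. Then take $T\ge t+a+3$ in the sequence for $j$ such that the last $m-b$ components of $Y_j^T$ have diameter at most $T-1$.

We construct a correspondence that violates (b). Points in different components of $Y_i^t$ are more than $a$ apart, so it suffices to treat separately each pair of equally numbered components $A\subseteq Y_j^T$ and $A'\subseteq Y_i^t$. For the last $m-b$ pairs, use $A\times A'$.

For one of the first $b$ pairs, cover $A$ by at most $k_j$ nonempty subsets of diameter at most $T-1$. Join two of these sets if they contain points $x$ and $x'$, respectively, with $d(x,x')\le a$. The resulting graph is connected, so some walk of at most $2k_j$ steps visits all its vertices. Insert the singletons $\{x\},\{x'\}$ at each step of the walk, and repeat the last set if necessary. This yields nonempty sets $A_0,\dots,A_l$ covering $A$ with $\diam(A_n\cup A_{n+1})\le T-1$ for $n<l$. Fix $y_0\in A'$ and let $\nu(y)=\min\{l,\lfloor d(y,y_0)/a\rfloor\}$ for $y\in A'$. The function $\nu$ changes by at most $1$ between points at distance at most $a$, and it takes the values $0$ and $l$. As $A'$ is a component, $\nu$ takes all values in between. Hence $\{(x,y)\colon y\in A',\ x\in A_{\nu(y)}\}$ is a correspondence between $A$ and $A'$ with the required property. This contradicts (b).
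\end{proof}

\begin{corollary}
Let $Z_\theta$ be a closed infinite sector of angle $\theta\in(0,\pi]$ in the Euclidean plane. Then $c(Z_\theta)=\max\{1,2\sin(\theta/2)\}$. The sector embeds isometrically in $\M$ if $\theta<\pi/3$, and does not if $\theta>\pi/3$.
\end{corollary}

\begin{proof}
Balls are compact, so $\kappa=0$. Take the apex as base point. For $|p|\ge|q|$, convexity in $|q|$ gives
\[
d(p,q)\le\big(|p|^2+|q|^2-2|p||q|\cos\theta\big)^{1/2}\le|p|-\big(1-2\sin(\theta/2)\big)|q|.
\]
Equality holds if $q$ is the apex, or if $|p|=|q|$ and the points lie on the two boundary rays. Thus $\lambda=\max\{1,2\sin(\theta/2)\}$, and Theorems \ref{thm:main} and \ref{thm:isom}(ii) apply.
\end{proof}

\section{Summary and Discussion}\label{sec:summary}

Two features of the Gromov-Hausdorff space limit the spaces that it contains. A ball of radius $r$ splits into finitely many pieces of diameter at most $r+\epsilon$, and a large ball has diameter asymptotic to its radius. We showed that these two features and separability are the only obstructions to embedding with a prescribed distortion, up to an arbitrarily small loss. The proof passed from a metric space to a coherent family of scalar fields, and from that family to pseudo-metrics on a single set.

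Theorem \ref{thm:isom}(iii) shows that exact isometric embeddings are subject to further obstructions at infinity. Questions left open here include: (i) which $0$-narrow spaces with $\kappa\le1$ embed isometrically; (ii) whether every unbounded separable space has a $2$-embedding, with no $\epsilon$; (iii) whether there are analogous formulas for the Gromov-Prokhorov and Gromov-Wasserstein distances.

\begin{thebibliography}{99}

\bibitem{Ah} I. Aharoni, \emph{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. 19 (1974), 284--291.

\bibitem{AMO} S. Anbouhi, W. Mio and O. B. Okutan, \emph{On metrics for analysis of functional data on geometric domains}, arXiv:2309.10907.

\bibitem{BLS} H. Bass, M. Lazard and J.-P. Serre, \emph{Sous-groupes d'indice fini dans $SL(n,\mathbb Z)$}, Bull. Amer. Math. Soc. 70 (1964), 385--392.

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

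\bibitem{BBI} D. Burago, Y. Burago and S. Ivanov, \emph{A Course in Metric Geometry}, American Mathematical Society, 2001.

\bibitem{By1} T. Byakuno, \emph{An isometric embedding of a bounded set in a Euclidean space into the Gromov-Hausdorff space}, arXiv:2410.18442.

\bibitem{By2} T. Byakuno, \emph{An isometric embedding of the space of non-increasing sequences with non-negative terms into the Gromov-Hausdorff space}, arXiv:2610.34727.

\bibitem{Fu1} R. Fukano, \emph{Every compact metric space is isometrically embeddable into the Gromov-Hausdorff space}, arXiv:2609.21469.

\bibitem{Fu2} R. Fukano, \emph{Every extended metric space is isometrically embeddable into the Gromov-Hausdorff class}, arXiv:2610.24279.

\bibitem{Fu3} R. Fukano, \emph{Bounded metric spaces embeddable into the Gromov-Hausdorff space}, arXiv:2611.39977.

\bibitem{Gr} M. Gromov, \emph{Random walk in random groups}, Geom. Funct. Anal. 13 (2003), 73--146.

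\bibitem{GHW} E. Guentner, N. Higson and S. Weinberger, \emph{The Novikov conjecture for linear groups}, Publ. Math. IH\'ES 101 (2005), 243--268.

\bibitem{IIT} S. Iliadis, A. Ivanov and A. Tuzhilin, \emph{Local structure of Gromov-Hausdorff space, and isometric embeddings of finite metric spaces into this space}, arXiv:1604.07615.

\bibitem{IT} A. Ivanov and A. Tuzhilin, \emph{Isometric embeddings of bounded metric spaces in the Gromov-Hausdorff class}, Sb. Math. 213 (2022), 1400--1414.

\bibitem{KL} N. J. Kalton and G. Lancien, \emph{Best constants for Lipschitz embeddings of metric spaces into $c_0$}, Fund. Math. 199 (2008), 249--272.

\bibitem{Me} J. Mennicke, \emph{Finite factor groups of the unimodular group}, Ann. of Math. 81 (1965), 31--37.

\bibitem{Mi} J. Milnor, \emph{Introduction to Algebraic K-Theory}, Princeton University Press, 1971.

\bibitem{Pe} J. Pelant, \emph{Embeddings into $c_0$}, Topology Appl. 57 (1994), 259--269.

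\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\appendix
\section{Appendix}

The group $\Gamma=SL_3(\mathbb Z)$ is finitely presented \cite[\S10]{Mi}. Take a finite presentation whose relators have length at most $k$, and let $S$ consist of all nontrivial elements of length at most $k$ in its generators. Every prefix of a relator, or of a shortest word for an element of $S$, represents an element of $S\cup\{1\}$. So the relations of length at most $3$ in $S$ present $\Gamma$. In other words, two words in $S$ represent the same element if and only if they differ by insertions and deletions of words of length $2$ or $3$ that represent the identity.

We use the following published results. Here $E_{ij}$ denotes a matrix unit.
\begin{enumerate}[(1)]
\item (Mennicke \cite{Me}; see also \cite{BLS}.) The group $\Gamma(N)$ is generated by the $\Gamma$-conjugates of $I+NE_{13}$.
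\item (Kurosh; see \cite[I.5.5]{Se}.) A subgroup of a free product is a free product of a free group and of conjugates of subgroups of the factors.
\item (Kazhdan, Margulis; see \cite[Sections 1.7 and 6.1]{BHV}.) The group $\Gamma$ has property (T), so its finite quotients are expanders. Equivalently, there is $C_0$ such that, for every finite quotient $Q$ and every map $F$ from $Q$ to a Hilbert space,
\[
\frac1{|Q|^2}\sum_{v,v'\in Q}\|F(v)-F(v')\|^2\le C_0\,\frac1{|Q||S|}\sum_{v\in Q,\,\sigma\in S}\|F(v)-F(v\sigma)\|^2.
\]
\item (Guentner, Higson and Weinberger \cite{GHW}.) Countable linear groups embed coarsely in Hilbert space. Thus there is a map $\Theta$ from $\Gamma$ to a Hilbert space such that $\|\Theta(\gamma)-\Theta(\gamma')\|\le|\gamma^{-1}\gamma'|_S$ and such that, for every $t$, the length $|\gamma^{-1}\gamma'|_S$ is bounded on the pairs with $\|\Theta(\gamma)-\Theta(\gamma')\|\le t$.
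\end{enumerate}

\begin{proposition}\label{prop:rigid}
Let $N\ge1$. Let $\Pi$ be a free product in which each factor is either infinite cyclic or isomorphic to some $\Gamma(N')$, where $N'$ has a prime divisor that does not divide $N$. Then every homomorphism $\Gamma(N)\to\Pi$ is trivial.
\end{proposition}

\begin{proof}
The matrix $(I+NE_{13})^N=I+N^2E_{13}$ is the commutator of $I+NE_{12}$ and $I+NE_{23}$. The commutator subgroup of $\Gamma(N)$ is normal in $\Gamma$. By (1), the abelianization of $\Gamma(N)$ is therefore annihilated by $N$. Hence $\Gamma(N)$ has no nontrivial homomorphism to $\mathbb Z$. If the prime $\ell$ does not divide $N$, it has none to a finite $\ell$-group either, since a nontrivial finite $\ell$-group maps onto $\mathbb Z/\ell$. The quotients $\Gamma(\ell)/\Gamma(\ell^n)$ are finite $\ell$-groups and $\bigcap_n\Gamma(\ell^n)=\{1\}$. So $\Gamma(N)$ has no nontrivial homomorphism to $\Gamma(\ell)$, and hence none to $\Gamma(N')$ when $\ell$ divides $N'$.

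If a homomorphism $\Gamma(N)\to\Pi$ had nontrivial image, then by (2) this image would map onto $\mathbb Z$ or onto a nontrivial subgroup of a factor. We have excluded both possibilities.
\end{proof}

The last proposition is Gromov's observation that expanders concentrate under Lipschitz maps to coarsely embeddable spaces (cf.\,\cite{Gr}).

\begin{proposition}\label{prop:concentration}
For all $\Lambda\ge1$ and $\epsilon>0$ there is an integer $M$ with the following property. Let $Q$ be a finite quotient of $\Gamma$, and let $\psi\colon Q\to\Gamma$ satisfy $|\psi(v)^{-1}\psi(v\sigma)|_S\le\Lambda$ for all $v\in Q$ and $\sigma\in S$. Then there is $v_*\in Q$ such that $|\psi(v_*)^{-1}\psi(v)|_S\le M$ for at least $(1-\epsilon)|Q|$ elements $v\in Q$.
\end{proposition}

\begin{proof}
Apply (3) to $F=\Theta\circ\psi$. There is $v_*$ for which the average of $\|F(v)-F(v_*)\|^2$ over $v\in Q$ is at most $C_0\Lambda^2$. By Markov's inequality, $\|F(v)-F(v_*)\|\le\Lambda\sqrt{C_0/\epsilon}$ for at least $(1-\epsilon)|Q|$ elements $v$. For these elements, (4) bounds $|\psi(v_*)^{-1}\psi(v)|_S$ in terms of $\Lambda$ and $\epsilon$ alone.
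\end{proof}

\end{document}
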